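\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\Dur}{{\DJ}ur{\dj}evi\'c}
\newcommand{\hor}{\mathfrak{hor}_P}
\newcommand{\vh}{\mathfrak{vh}_P}
\newcommand{\pre}{\mathrm{pre}(P)}
\newcommand{\vpre}{\overrightarrow{\mathrm{pre}}(P)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nat}{\widehat{\mathcal{R}}}
\newcommand{\Gi}{\Gamma_{\mathrm{inv}}}
\newcommand{\Gb}{\Gamma^{\bullet}}
\newcommand{\wF}{\widehat{F}}
\newcommand{\wphi}{\widehat{\phi}}
\newcommand{\grten}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\e}{\epsilon}
\newcommand{\bla}[1]{\textup{(}\textit{#1}\/\textup{)}}

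\begin{document}
\title[Contractions and Differential Structures]
{Contractions and Differential Structures\\ on Quantum Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of \Dur's theorem that the horizontal forms and
preconnections of a quantum principal bundle determine a differential
calculus whose regular connections correspond exactly to the
preconnections. The algebra of forms is realized inside a tensor product.
The curvature enters the differential as a contraction, and a change of
preconnection is the exponential of a contraction. Relations among
higher-order forms are never used, so one argument covers the universal
envelope, the exterior algebra, and every other higher-order calculus on the
structure group to which the coproduct extends.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main result of
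\Dur's work \cite{D} on differential calculus over quantum principal
bundles.

That result belongs to the theory developed in \cite{D1,D2}. One is given
the horizontal forms of a bundle $P$ and the differential on the base. The
operators that behave like covariant derivatives are called preconnections.
The theorem says that they determine a bicovariant $*$-calculus $\Psi$ on
the structure group and a graded-differential $*$-algebra $\Omega_P$, which
depends on no choice of preconnection. The group action extends to
$\Omega_P$, and the horizontal forms are the given ones. The regular
connections are all multiplicative, and correspond bijectively to the
preconnections. The higher-order forms on the group may be either the
universal envelope or the exterior algebra of $\Psi$.

The proof in \cite{D} works with generators and relations. It takes from
\cite{D2} an algebra $\vh$ with a differential $\partial_D$ for each
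preconnection $D$, all defined by formulas whose consistency has to be
checked. The maps $h_E$ that compare $\partial_D$ with $\partial_{D+E}$ are
then tested against the relations. A further calculation, using the
transformation law of the curvature, shows that they intertwine the
differentials. The exterior algebra needs a separate argument. Among later
accounts, \'Ca\'ci\'c reconstructs the calculus through degree two for
general Hopf $*$-algebras \cite{C1}, and treats the group $U(1)$ in
\cite{C2}. Del Donno, Latini and Weber \cite{DLW} develop the theory from a
given complete calculus.

Here $\vh$ is a subalgebra of a tensor product. Its product, involution,
vertical differential $d_v$ and group action are therefore inherited, and so
is the extension $L_D$ of $D$. A single lemma supplies contraction operators
$\iota_X$, and we put
\[
\partial_D=d_v+L_D-\iota_{D^2},\qquad h_E=\exp\iota_E .
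\]
Then $\partial_D$ is an antiderivation and $h_E$ is an automorphism by
construction. The remaining identities need only be checked on horizontal
forms, where each takes one line. The Bianchi identity and the
transformation law of the curvature become consequences.

The ingredients have precedents. The three-term splitting of the
differential is classical (see \cite{GS}), and exponentials of contractions
are the device of Mathai--Quillen \cite{MQ} and Kalkman \cite{K}. Our
realization of $\vh$ is a cotensor product, whose elements occur in
\cite[Section~3]{D2} as leading terms of the pull back map. Contractions on
an already given calculus appear in the study of infinitesimal gauge
transformations in \cite[Section~6]{D2}, and for quantum groups in
\cite{RV}. Lemma~\ref{lem:symbol} is a form of the Hopf--Galois property
\cite{S,D3}, proved by a variant of the integral argument of \cite{KT}.
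What we add is the use of contractions to \emph{construct} the calculus.

Throughout, $G$ is a compact matrix quantum group. Its Hopf $*$-algebra is
$\cA$, with coproduct $\phi(a)=a^{(1)}\otimes a^{(2)}$, counit $\e$,
antipode $\kappa$ and adjoint action
$\ad(a)=a^{(2)}\otimes\kappa(a^{(1)})a^{(3)}$. We use the Haar state $\mu$,
which satisfies $(\id\otimes\mu)\phi(a)=\mu(a)1$ and $\mu(aa^*)>0$ for
$0\neq a\in\cA$ \cite{W1}. Algebras are unital, and $|u|$ is the degree of a
homogeneous element. Graded $*$-algebras obey
$(uv)^*=(-1)^{|u||v|}v^*u^*$, and a map is \emph{hermitian} if it commutes
with $*$. A \emph{derivation of degree $k$} raises degrees by $k$ and
satisfies $X(uv)=X(u)v+(-1)^{k|u|}uX(v)$. Graded tensor products of algebras
and of maps follow the Koszul sign rule, with
$(u\otimes v)^*=u^*\otimes v^*$.

Section~2 constructs $\Psi$. Section~3 constructs $\Omega_P$ and ends with
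the main result, Theorem~\ref{thm:main}. Section~4 draws some consequences.
Apart from the Haar state, we quote only standard facts about differential
calculi on $G$, which are stated where they are needed. The appendix recalls
why the coproduct extends to the two usual higher-order calculi.

\section{Preconnections and Their Symbols}

The data are those of \cite{D}. Let $\hor=\bigoplus_{k\geq0}\hor^k$ be a
graded $*$-algebra and put $\cB=\hor^0$. Let
\[
F\colon\hor\to\hor\otimes\cA,\qquad
F(\varphi)=\varphi^{(0)}\otimes\varphi^{(1)},
\]
be a grade-preserving $*$-homomorphism with
$(F\otimes\id)F=(\id\otimes\phi)F$ and $(\id\otimes\e)F=\id$. The action on
$\cB$ is assumed free: for every $a\in\cA$ there are $q_i,b_i\in\cB$ with
\begin{equation}\label{free}
\sum_i q_ib_i^{(0)}\otimes b_i^{(1)}=1\otimes a.
\end{equation}
The subalgebra $\Omega_M$ of $F$-invariant elements is assumed to be a
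graded-differential $*$-algebra, with differential $d_M$. A linear map $X$
on $\hor$ is \emph{covariant} if $FX=(X\otimes\id)F$.

\begin{defn}
A \emph{preconnection} is a hermitian covariant derivation of degree one on
$\hor$ which restricts to $d_M$ on $\Omega_M$.
\end{defn}

As in \cite{D}, we assume that preconnections exist. They form a real affine
space $\pre$. Its vector space $\vpre$ consists of the hermitian covariant
derivations of degree one that vanish on $\Omega_M$.

If $f$ is a linear map from $\cA$ to a left $\cB$-module, then \eqref{free}
gives
\begin{equation}\label{cancel}
f(a)=\sum_i q_ib_i^{(0)}f(b_i^{(1)}).
\end{equation}
So an identity $b^{(0)}f(b^{(1)})=b^{(0)}g(b^{(1)})$, valid for all
$b\in\cB$, implies $f=g$. We call this \emph{cancellation}.

\begin{lem}\label{lem:symbol}
Let $X$ be a derivation of degree $k$ on $\hor$ which vanishes on
$\Omega_M$. There is a unique linear map
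$\lambda=\lambda_X\colon\cA\to\hor^k$, the \emph{symbol} of $X$, such that
\begin{equation}\label{symbol}
X(\varphi)=(-1)^{k|\varphi|}\varphi^{(0)}\lambda(\varphi^{(1)})
\qquad(\varphi\in\hor).
\end{equation}
It satisfies $\lambda(1)=0$.
\end{lem}

\begin{proof}
Let $C\subseteq\cA$ be a finite-dimensional subspace. The functionals
$c\mapsto\mu(ce)$, $e\in\cA$, separate the points of $C$, so we can choose
$e$ with $\mu(ce)=\e(c)$ on $C$. Conjugating \eqref{free} for $e^*$ gives
$x_j,y_j\in\cB$ with $\sum_jF(x_j)(y_j\otimes1)=1\otimes e$. If
$F(\varphi)\in\hor\otimes C$, then
\begin{equation}\label{expand}
\varphi=(\id\otimes\mu)\bigl[F(\varphi)(1\otimes e)\bigr]
=\sum_j\bigl[(\id\otimes\mu)F(\varphi x_j)\bigr]\,y_j .
\end{equation}
The coefficients of the $y_j$ lie in $\Omega_M$, by the invariance of $\mu$.
Applying $X$, we see that \eqref{symbol} holds for these $\varphi$ with
\[
\lambda_C(a)=\sum_jx_j^{(0)}\mu(ax_j^{(1)})X(y_j)\qquad(a\in\cA)
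\]
in place of $\lambda$. By \eqref{cancel}, $\lambda_C(a)=\sum_iq_iX(b_i)$ as
soon as $C$ is so large that all $F(b_i)$ lie in $\cB\otimes C$. Thus
$\lambda_C(a)$ is eventually constant as $C$ grows, and its eventual value
is the required $\lambda(a)$. Uniqueness follows by cancellation, and
$\lambda(1)=X(1)=0$.
\end{proof}

\begin{lem}\label{lem:dict}
Let $\lambda\colon\cA\to\hor^k$ be linear with $\lambda(1)=0$, and define
$X$ by \eqref{symbol}.

\bla{i} The map $X$ is a derivation if and only if, for all $a$ and
$\varphi$,
\begin{equation}\label{s-der}
\lambda(a)\varphi=(-1)^{k|\varphi|}\varphi^{(0)}
\lambda\bigl((a-\e(a)1)\varphi^{(1)}\bigr).
\end{equation}

\bla{ii} It is covariant if and only if
\begin{equation}\label{s-cov}
F\lambda=(\lambda\otimes\id)\ad .
\end{equation}

\bla{iii} If $X$ is a derivation, it is hermitian if and only if, for all
$a$,
\begin{equation}\label{s-her}
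\lambda(a)^*=-\lambda\bigl(\kappa(a)^*\bigr).
\end{equation}
\end{lem}

\begin{proof}
\bla{i} The Leibniz rule for $\psi\varphi$ reads
\[
\psi^{(0)}\lambda(\psi^{(1)})\varphi=(-1)^{k|\varphi|}\psi^{(0)}
\varphi^{(0)}\lambda\bigl((\psi^{(1)}-\e(\psi^{(1)})1)\varphi^{(1)}\bigr).
\]
By cancellation of $\psi^{(0)}$, this is equivalent to \eqref{s-der}.

\bla{ii} Covariance reads
$(\varphi^{(0)}\otimes\varphi^{(1)})F\lambda(\varphi^{(2)})
=\varphi^{(0)}\lambda(\varphi^{(1)})\otimes\varphi^{(2)}$. By cancellation
this is equivalent to
$(1\otimes a^{(1)})F\lambda(a^{(2)})=\lambda(a^{(1)})\otimes a^{(2)}$, and
by the antipode axiom to \eqref{s-cov}.

\bla{iii} From \eqref{s-der} and $\lambda(1)=0$ we get
$X(\varphi)=-\lambda(\kappa^{-1}(\varphi^{(1)}))\varphi^{(0)}$. Since
$\kappa^{-1}(a^*)=\kappa(a)^*$, it follows that
\[
X(\varphi^*)^*=-(-1)^{k|\varphi|}\varphi^{(0)}
\lambda\bigl(\kappa(\varphi^{(1)})^*\bigr)^*.
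\]
Compare this with \eqref{symbol} and cancel.
\end{proof}

For $D\in\pre$, the square $D^2$ is a hermitian covariant derivation of
degree two which vanishes on $\Omega_M$. We may therefore put
\[
\varrho_D=-\lambda_{D^2}\quad(D\in\pre),\qquad
\chi_E=-\lambda_E\quad(E\in\vpre).
\]
These are the maps $\varrho_D^\natural$ and $\chi_E^\natural$ of \cite{D}.
Let $\nat$ be the set of elements of $\ker\e$ annihilated by all of them.

By \cite[Section~1]{W2}, the left-covariant first-order calculi on $G$
correspond to the right ideals $\cR\subseteq\ker\e$. The calculus is
bicovariant if and only if $\ad(\cR)\subseteq\cR\otimes\cA$, and it is a
$*$-calculus if and only if $\kappa(\cR)^*\subseteq\cR$.

\begin{lem}\label{lem:ideal}
The space $\nat$ is the right ideal of a bicovariant $*$-calculus $\Psi$.
\end{lem}

\begin{proof}
Let $a\in\nat$, and let $\lambda$ be any of the maps $\varrho_D,\chi_E$. By
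\eqref{s-der} and cancellation, $\lambda(ac)=0$ for all $c\in\cA$. By
\eqref{s-cov}, $(\lambda\otimes\id)\ad(a)=0$. By \eqref{s-her},
$\lambda(\kappa(a)^*)=0$. The same three equalities hold with $\e$ in place
of $\lambda$.
\end{proof}

\section{Construction of the Calculus}

Fix a bicovariant $*$-calculus $\Gamma$ whose ideal satisfies
$\cR\subseteq\nat$. The canonical choice is $\Gamma=\Psi$.

\begin{defn}
A \emph{prolongation} of $\Gamma$ is a graded-differential $*$-algebra
$\Gb$, generated by $\cA$ and $d\cA$, which is $\cA$ in degree zero and
$\Gamma$ in degree one, and such that $\phi$ extends to a homomorphism
$\wphi\colon\Gb\to\Gb\grten\Gb$ of graded-differential algebras.
\end{defn}

Such calculi are called strongly bicovariant in \cite{MT}. The universal
envelope $\Gamma^\wedge$ and the exterior algebra $\Gamma^\vee$ are examples
(see the appendix). Fix a prolongation, and extend $\e$ by zero in positive
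degrees. Then $\wphi$ is hermitian and $(\e\otimes\id)\wphi=\id$, since both
statements hold on $\cA$ and $d\cA$.

The map $\pi(a)=\kappa(a^{(1)})\,da^{(2)}$ has kernel $\mathbb{C}1\oplus\cR$,
and its image is the space $\Gi$ of left-invariant one-forms. Put
$\vartheta\circ a=\kappa(a^{(1)})\vartheta a^{(2)}$, and define
$\varpi\colon\Gi\to\Gi\otimes\cA$ by $\varpi\pi=(\pi\otimes\id)\ad$. We have
the standard formulas \cite[Section~2]{D2}
\begin{equation}\label{standard}
\begin{gathered}
da=a^{(1)}\pi(a^{(2)}),\qquad d\pi(a)=-\pi(a^{(1)})\pi(a^{(2)}),\\
\pi(a)\circ b=\pi\bigl((a-\e(a)1)b\bigr),\qquad
\pi(a)^*=-\pi\bigl(\kappa(a)^*\bigr),\\
\wphi(\vartheta)=\varpi(\vartheta)+1\otimes\vartheta\qquad(\vartheta\in\Gi).
\end{gathered}
\end{equation}
Let $\Lambda\subseteq\Gb$ be the subalgebra generated by $\Gi$, that is, the
algebra of left-invariant forms. It is stable under $d$, $*$ and $\circ$.

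Consider the graded $*$-algebra $\cT=\hor\grten\Gb$, with the maps
\[
d_v=\id\otimes d,\qquad \wF=\id\otimes\wphi,\qquad p=\id\otimes\e .
\]
Here $d_v$ is a hermitian differential, while
$\wF\colon\cT\to\cT\grten\Gb$ and $p\colon\cT\to\hor$ are
$*$-homomorphisms. Moreover,
\begin{equation}\label{ambient}
\wF d_v=(d_v\otimes\id+\id\otimes d)\wF,\qquad (p\otimes\id)\wF=\id_{\cT}.
\end{equation}
\emph{We identify $\varphi\in\hor$ with $F(\varphi)\in\cT$, and
$\vartheta\in\Lambda$ with $1\otimes\vartheta\in\cT$.} Let $\vh$ be the
$*$-subalgebra of $\cT$ generated by $\hor$ and $\Lambda$. The identities
$\vartheta a=a^{(1)}(\vartheta\circ a^{(2)})$ and \eqref{standard} give
\begin{gather}
\vartheta\varphi=(-1)^{|\vartheta||\varphi|}\varphi^{(0)}
(\vartheta\circ\varphi^{(1)})\qquad(\vartheta\in\Lambda),\label{comm}\\
d_v\varphi=(-1)^{|\varphi|}\varphi^{(0)}\pi(\varphi^{(1)}),\label{dv}\\
\wF(\varphi)=\varphi^{(0)}\otimes\varphi^{(1)},\qquad
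\wF(\vartheta)=\varpi(\vartheta)+1\otimes\vartheta\qquad(\vartheta\in\Gi).
\label{pull}
\end{gather}
In particular $d_v(\vh)\subseteq\vh$ and $\wF(\vh)\subseteq\vh\grten\Gb$.

\begin{lem}\label{lem:vh}
\bla{i} Multiplication is a bijection $\hor\otimes\Lambda\to\vh$.

\bla{ii} The algebra $\vh$ is generated by $\hor$ and $d_v\hor$.

\bla{iii} An element $w\in\vh$ lies in $\hor$ if and only if
$\wF(w)\in\vh\otimes\cA$.
\end{lem}

\begin{proof}
The map in \bla{i} is onto by \eqref{comm}. It is a restriction of the map
$\varphi\otimes w\mapsto\varphi^{(0)}\otimes\varphi^{(1)}w$ on $\cT$, which
has the inverse
$\varphi\otimes w\mapsto\varphi^{(0)}\otimes\kappa(\varphi^{(1)})w$. Next,
\eqref{cancel} and \eqref{dv} give $\pi(a)=\sum_iq_i\,d_vb_i$, proving
\bla{ii}.

By \bla{i}, $\vh$ is the direct sum of the spaces
$V_n=\hor\Lambda^n\subseteq\hor\otimes\Gamma^n$. If
$\wF(w)\in\vh\otimes\cA$, then
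$w=(p\otimes\id)\wF(w)\in\hor\otimes\cA$, so $w\in V_0=\hor$. The converse
is in \eqref{pull}.
\end{proof}

We call $n$ the \emph{vertical degree} of $V_n$. It is additive on products,
and $p$ is the projection onto $V_0$. By \bla{i} and \eqref{comm}, $\vh$ is
the $*$-algebra of the same name in \cite{D}.

The next lemma is the main step. It imitates the passage from a tangent
vector at the identity of a Lie group to an invariant vector field.

\begin{lem}\label{lem:contr}
Let $X$ be a covariant derivation of degree $k$ on $\hor$, with
$X(\Omega_M)=0$ and $\lambda_X(\cR)=0$. There is a derivation $\iota_X$ of
degree $k-1$ on $\vh$ such that
\begin{equation}\label{iota}
\iota_X\varphi=0,\qquad \iota_Xd_v\varphi=X\varphi,\qquad
\iota_X\pi(a)=\lambda_X(a)
\end{equation}
for all $\varphi\in\hor$ and $a\in\cA$.
\end{lem}

\begin{proof}
Since $\lambda_X$ vanishes on $\ker\pi$, we can define a linear map
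$\ell\colon\vh\to\hor$ by
\[
\ell\bigl(\varphi\pi(a)\bigr)=(-1)^{(k-1)|\varphi|}\varphi\lambda_X(a),
\qquad \ell(V_n)=0\quad(n\neq1).
\]
By \eqref{dv} and \eqref{symbol}, $\ell(d_v\varphi)=X\varphi$. By
\eqref{comm}, \eqref{standard} and \eqref{s-der},
\[
\ell\bigl(\pi(a)\varphi\bigr)=(-1)^{k|\varphi|}\varphi^{(0)}
\lambda_X\bigl((a-\e(a)1)\varphi^{(1)}\bigr)=\lambda_X(a)\varphi .
\]
So $\ell$ is right $\hor$-linear, and by definition it is left $\hor$-linear
up to the Koszul sign. This gives
\[
\ell(uv)=\ell(u)p(v)+(-1)^{(k-1)|u|}p(u)\ell(v)
\]
when the vertical degrees of $u$ and $v$ add up to one. In all other cases
both sides vanish. Since $\wF$ is a homomorphism and $(p\otimes\id)\wF$ is
the inclusion $\vh\subseteq\cT$, the map
\[
\iota_X=(\ell\otimes\id)\wF\colon\vh\to\cT
\]
is a derivation of degree $k-1$. By \eqref{pull} it vanishes on $\hor$. By
\eqref{ambient} and the covariance of $X$,
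\[
\iota_Xd_v\varphi=\ell(d_v\varphi^{(0)})\otimes\varphi^{(1)}=F(X\varphi),
\]
which is $X\varphi$ under our identification. Lemma~\ref{lem:vh}\bla{ii} now
shows that $\iota_X(\vh)\subseteq\vh$. Finally,
$\iota_X\pi(a)=\sum_iq_iX(b_i)=\lambda_X(a)$.
\end{proof}

All remaining identities are reduced to $\hor$ by the following observation.

\begin{lem}\label{lem:gen}
Let $\partial$ be a derivation of degree one on a graded algebra $W$. Suppose
that $W$ is generated by $H$ and $\partial H$, for a graded subalgebra $H$
with $\partial^2H=0$.

\bla{i} We have $\partial^2=0$.

\bla{ii} Let $f$ be a homomorphism of graded algebras from $W$ to a
graded-differential algebra $(W',\partial')$. If $f\partial=\partial'f$ on
$H$, then this holds on $W$, and $f$ is determined by its restriction to
$H$.
\end{lem}

\begin{proof}
The kernels of $\partial^2$ and of $f\partial-\partial'f$ are subalgebras
containing $H$ and $\partial H$. Also, $f(\partial x)=\partial'f(x)$ for
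$x\in H$.
\end{proof}

For $D\in\pre$, let $L_D=D\otimes\id$. This is a derivation of $\cT$ which
anticommutes with $d_v$. It vanishes on $\Lambda$ and, by covariance, it
agrees with $D$ on $\hor$. Hence it preserves $\vh$. Since
$\cR\subseteq\nat$, Lemma~\ref{lem:contr} applies to $D^2$ and to every
$E\in\vpre$. Put
\[
\partial_D=d_v+L_D-\iota_{D^2},\qquad h_E=\exp\iota_E .
\]
The map $\partial_D$ is a derivation of degree one. The derivation $\iota_E$
has degree zero and lowers the vertical degree, so it is locally nilpotent,
and $h_E$ is an automorphism of the graded algebra $\vh$. By \eqref{iota},
\begin{align}
\partial_D\varphi&=D\varphi+d_v\varphi,&
\partial_D\pi(a)&=\varrho_D(a)+d\pi(a),\label{partial}\\
h_E\varphi&=\varphi,& h_E\pi(a)&=\pi(a)-\chi_E(a).\label{hE}
\end{align}
These are the formulas by which $\partial_D$ and $h_E$ are specified in
\cite{D}.

\begin{pro}\label{pro:iso}
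Let $D\in\pre$ and $E,E'\in\vpre$.

\bla{i} The map $\partial_D$ is a hermitian differential, and
$\wF\partial_D=(\partial_D\otimes\id+\id\otimes d)\wF$.

\bla{ii} The map $h_E$ is the unique homomorphism of graded-differential
algebras from $(\vh,\partial_D)$ to $(\vh,\partial_{D+E})$ that fixes $\hor$
pointwise.

\bla{iii} It is hermitian, $h_Eh_{E'}=h_{E+E'}$, and
$\wF h_E=(h_E\otimes\id)\wF$.
\end{pro}

\begin{proof}
For $\varphi\in\hor$ we have
\[
\partial_D^2\varphi=(d_v+L_D)^2\varphi-\iota_{D^2}d_v\varphi
=D^2\varphi-D^2\varphi=0 .
\]
By Lemma~\ref{lem:vh}\bla{ii} and \eqref{partial}, $\hor$ and
$\partial_D\hor$ generate $\vh$. So Lemma~\ref{lem:gen} applies with
$H=\hor$, and $\partial_D^2=0$. The differential ${*}\partial_D{*}$ agrees
with $\partial_D$ on $\hor$, hence everywhere (take $f=\id$). The identity
for $\wF$ holds on $\hor$ by \eqref{ambient} and the covariance of $D$, hence
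everywhere. This proves \bla{i}. Statement \bla{ii} follows in the same way
from
\[
h_E\partial_D\varphi=D\varphi+d_v\varphi+E\varphi=\partial_{D+E}h_E\varphi .
\]
In \bla{iii} we compare ${*}h_E{*}$ with $h_E$, then $h_Eh_{E'}$ with
$h_{E+E'}$, and then $\wF h_E$ with $(h_E\otimes\id)\wF$. Each pair consists
of differential homomorphisms from $(\vh,\partial_D)$ to the same
graded-differential algebra which agree on $\hor$. They are equal by
Lemma~\ref{lem:gen}\bla{ii}.
\end{proof}

Let $\Omega_P$ be the set of families $(w_D)_{D\in\pre}$ in $\vh$ such that
$w_{D+E}=h_Ew_D$ for all $D$ and $E$. By Proposition~\ref{pro:iso}, it is a
graded-differential $*$-algebra under componentwise operations, with
$d_P(w_D)=(\partial_Dw_D)$. It contains $\hor$ as the subalgebra of constant
horizontal families. Each projection
$\pi_D\colon\Omega_P\to(\vh,\partial_D)$ is an isomorphism, and
$\pi_{D+E}\pi_D^{-1}=h_E$.

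We recall the terminology of \cite{D2}. Once $F$ has been extended to
$\wF\colon\Omega_P\to\Omega_P\grten\Gb$, a \emph{connection} is a hermitian
linear map $\omega\colon\Gi\to\Omega_P^1$ such that
\[
\wF\omega(\vartheta)=(\omega\otimes\id)\varpi(\vartheta)+1\otimes\vartheta .
\]
It is \emph{regular} if
$\omega(\vartheta)\varphi=(-1)^{|\varphi|}\varphi^{(0)}
\omega(\vartheta\circ\varphi^{(1)})$ for all $\varphi\in\hor$. It is
\emph{multiplicative} if it extends to an algebra homomorphism on $\Lambda$,
and then its \emph{decomposition map} is
$m_\omega(\varphi\otimes\vartheta)=\varphi\,\omega(\vartheta)$. The
\emph{covariant derivative} and the \emph{curvature} of such a connection
are given by
\begin{align*}
D_\omega\varphi&=d_P\varphi-(-1)^{|\varphi|}\varphi^{(0)}
\omega\pi(\varphi^{(1)}),\\
R_\omega\pi(a)&=d_P\omega\pi(a)+\omega\pi(a^{(1)})\,\omega\pi(a^{(2)}).
\end{align*}

\begin{thm}\label{thm:main}
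Let $\Gamma$ be $\Psi$, or any bicovariant $*$-calculus with
$\cR\subseteq\nat$. Let $\Gb$ be $\Gamma^\wedge$, $\Gamma^\vee$, or any other
prolongation.

\bla{i} The action $F$ extends uniquely from $\hor$ to a homomorphism
$\wF\colon\Omega_P\to\Omega_P\grten\Gb$ of graded-differential $*$-algebras,
and
\[
\hor=\wF^{-1}(\Omega_P\otimes\cA).
\]
The $\wF$-invariant elements form $\Omega_M$, and $d_P$ restricts to $d_M$
on them.

\bla{ii} The formula $\omega_D(\vartheta)=\pi_D^{-1}(\vartheta)$ defines an
affine bijection from $\pre$ onto the set of regular connections. Every
$\omega=\omega_D$ is multiplicative, with
\[
m_\omega=\pi_D^{-1},\qquad D_\omega=D,\qquad R_\omega\pi=\varrho_D .
\]

\bla{iii} Let $f\colon\Gb\to\Gamma'^{\bullet}$ be a differential
homomorphism between two such prolongations which is the identity on $\cA$,
for instance $\Gamma^\wedge\to\Gamma^\vee$. Then the calculus $\Omega'_P$
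built from $\Gamma'^{\bullet}$ is the quotient of $\Omega_P$ by a
graded-differential $*$-ideal, which every $\pi_D$ maps onto
$\hor\cdot(\Lambda\cap\ker f)$.
\end{thm}

\begin{proof}
\bla{i} Transport $\wF$ from $\vh$ by any $\pi_D$. By
Proposition~\ref{pro:iso}, the result commutes with the differentials and is
independent of $D$. It is unique by Lemma~\ref{lem:gen}\bla{ii}.
Lemma~\ref{lem:vh}\bla{iii} identifies the horizontal forms, and hence the
invariant ones. On $\Omega_M$ we have $d_v=0$, so $\partial_D=d_M$ there.

\bla{ii} Under $\pi_D$, the map $\omega_D$ is the restriction to $\Gi$ of the
inclusion $\Lambda\subseteq\vh$. It is therefore hermitian and
multiplicative, with decomposition map $\pi_D^{-1}$. It is a connection by
\eqref{pull}, and regular by \eqref{comm}. Its covariant derivative and
curvature are read off from \eqref{partial}. In particular,
$D\mapsto\omega_D$ is injective. It is affine because
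$\pi_{D+E}^{-1}=\pi_D^{-1}h_{-E}$, so that \eqref{hE} gives
\begin{equation}\label{affine}
\omega_{D+E}\pi=\omega_D\pi+\chi_E .
\end{equation}
Now let $\omega$ be any regular connection. Fix $D$ and put
$\lambda=(\omega_D-\omega)\pi$. Then $\lambda(1)=0$ and
$\wF\lambda=(\lambda\otimes\id)\ad$. By \bla{i}, $\lambda$ takes values in
$\hor^1$ and satisfies \eqref{s-cov}. Both connections are regular and
hermitian, so \eqref{standard} gives \eqref{s-der} and \eqref{s-her} with
$k=1$. By Lemma~\ref{lem:dict}, $\lambda$ is the symbol of some $E\in\vpre$.
Thus $\chi_E=-\lambda$, and \eqref{affine} gives $\omega=\omega_{D+E}$.

\bla{iii} The map $f$ is hermitian and sends $\Lambda$ onto $\Lambda'$. So
$\id\otimes f$ restricts to the surjective $*$-homomorphism
$\varphi\vartheta\mapsto\varphi f(\vartheta)$ between the two algebras $\vh$.
Its kernel is $\hor\cdot(\Lambda\cap\ker f)$, by Lemma~\ref{lem:vh}\bla{i}.
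It fixes $\hor$ and commutes with $d_v$. By Lemma~\ref{lem:gen}\bla{ii} it
intertwines the maps $\partial_D$, and then also the maps $h_E$.
\end{proof}

\section{Concluding Remarks}

The two curvature identities that precede the construction in \cite{D} now
follow from it. Apply the homomorphism $p$ to $\partial_D^2\pi(a)=0$ and to
$h_{-E}\partial_{D+E}\pi(a)=\partial_Dh_{-E}\pi(a)$. By \eqref{partial} and
\eqref{hE} we obtain
\[
D\varrho_D(a)=0,\qquad
\varrho_{D+E}(a)=\varrho_D(a)+D\chi_E(a)+\chi_E(a^{(1)})\chi_E(a^{(2)}).
\]

The proof also covers restricted families of preconnections. Let $\Gamma$ be
a bicovariant $*$-calculus with $\varrho_D(\cR)=0$ for just one $D$, and put
\[
\mathcal{L}=\{D+E:\ E\in\vpre,\ \chi_E(\cR)=0\}.
\]
For $D'=D+E\in\mathcal{L}$, the maps $\partial_D$ and $h_E$ are defined, and
$\partial'=h_E\partial_Dh_E^{-1}$ is a differential equal to $D'+d_v$ on
$\hor$. For $b\in\cB$ we have
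\[
0=p\,\partial'^2b=D'^2b+b^{(0)}p\,\partial'\pi(b^{(1)}).
\]
Hence $\varrho_{D'}=p\,\partial'\pi$, which vanishes on $\cR$. The
construction of $\Omega_P$ and parts \bla{i} and \bla{ii} of
Theorem~\ref{thm:main} therefore hold with $\mathcal{L}$ in place of $\pre$,
with the same proof. In the converse part of \bla{ii}, the map $\lambda$
vanishes on $\cR$ by its definition. We also recover the formula
\[
\nat=\ker\e\cap\ker\varrho_D\cap\bigcap_E\ker\chi_E
\]
of \cite{D}, valid for any single $D$. Indeed, the right-hand side is the
ideal of a bicovariant $*$-calculus by the proof of Lemma~\ref{lem:ideal},
and for that calculus $\mathcal{L}=\pre$.

Finally, compactness was used only in Lemma~\ref{lem:symbol}. Formula
\eqref{expand} shows in addition that $\hor=\Omega_M\cB$. So if $\Omega_M$ is
generated as a differential algebra by its elements of degree zero, then the
same is true of $\Omega_P$.

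\appendix
\section{Universal Envelopes and Exterior Algebras}

It is well known that $\Gamma^\wedge$ and $\Gamma^\vee$ are prolongations
\cite{B,D2}. This fact concerns $G$ alone, and it is already needed to define
$\wF$ in \cite{D}. We recall the argument for completeness.

Let $\Gamma^\otimes$ be the tensor algebra of $\Gamma$ over $\cA$. The
envelope $\Gamma^\wedge$ is its quotient by the ideal generated by the
elements $\sum_ida_i\otimes db_i$ with $\sum_ia_i\,db_i=0$. The exterior
algebra $\Gamma^\vee$ is its quotient by the kernels of the antisymmetrizers
$A_n=\sum_{s\in S_n}(-1)^s\sigma_s$. These are bicovariant bimodule maps.
Here $\sigma_s$ is obtained from a reduced word for $s$ and the braiding
$\sigma$, which on left-invariant forms is
\[
\sigma(\eta\otimes\vartheta)=\vartheta^{(0)}\otimes
(\eta\circ\vartheta^{(1)}),\qquad
\varpi(\vartheta)=\vartheta^{(0)}\otimes\vartheta^{(1)}.
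\]
Both quotients are graded-differential $*$-algebras extending $\Gamma$; see
\cite[Appendix~B]{D1} and \cite[Sections~3--4]{W2}.

Let $\Gb$ be either of them. By bicovariance,
$a\,db\mapsto\phi(a)\,d\phi(b)$ is well defined on $\Gamma$. Together with
$\phi$, it extends to a homomorphism
$g\colon\Gamma^\otimes\to\Gb\grten\Gb$. It suffices to show that $g$ vanishes
on the defining ideal, since the induced map then commutes with $d$ by
Lemma~\ref{lem:gen}. For the envelope,
\[
g\Bigl(\sum_ida_i\otimes db_i\Bigr)=d\,g\Bigl(\sum_ia_i\,db_i\Bigr)=0 .
\]

For the exterior algebra it is enough to consider the left-invariant part of
$\ker A_n$. On $\Gi$ we have $g=\alpha+\beta$, where $\alpha=\varpi$ and
$\beta(\vartheta)=1\otimes\vartheta$. They satisfy
$\beta(\eta)\alpha(\vartheta)=-\alpha(\vartheta^{(0)})
\beta(\eta\circ\vartheta^{(1)})$. Expand $g$ on $\Gi^{\otimes n}$, and move
every $\alpha$ to the left by this rule. The result is
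\[
g=\sum_{k+l=n}(\alpha^k\cdot\beta^l)A_{kl},\qquad
A_{kl}=\sum_s(-1)^s\sigma_s .
\]
Here $\alpha^k$ and $\beta^l$ are the multiplicative extensions, and $s$ runs
over the permutations that bring some $k$ positions to the front, keeping the
order within both groups. Every permutation is uniquely $ts$ with such an $s$
and $t\in S_k\times S_l$, and the lengths add. Hence
$A_n=(A_k\otimes A_l)A_{kl}$. Now $\beta^l$ vanishes on $\ker A_l$ by
definition, and $\alpha^k$ vanishes on $\ker A_k$ because $A_k$ commutes with
the adjoint action. So $\alpha^k\cdot\beta^l$ vanishes on
$\ker(A_k\otimes A_l)$, and $g$ vanishes on $\ker A_n$.

\end{document}
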